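\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sine}{\operatorname{Sine}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Monotonicity in $\beta$ of level statistics]
{Monotonicity in $\beta$ of the level statistics\\
of the circular ensembles and of the $\Sine_\beta$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigenvalues of the circular $\beta$-ensemble become more
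evenly spaced as $\beta$ increases. For every number of points, the number of
eigenvalues in an arc and the spacings of every order decrease in the convex
order on $0\le\beta<\infty$. In particular the number variance and the gap
probability are strictly decreasing in $\beta$. These results follow from an
inequality of Slepian type for the whole counting function, which also applies
to the discrepancy and to the maximum of the argument of the characteristic
polynomial. We deduce that the counts and spacings of the $\Sine_\beta$ process
are ordered in the same way.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a random matrix repel one another. Dyson~\cite{Dys62}
described this repulsion by regarding the eigenvalues as charges on a circle at
inverse temperature $\beta$. Write $e(x)=\exp(2\pi ix)$. The
\emph{circular $\beta$-ensemble} (C$\beta$E) is the law of $n$ points
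$x_1,\dots,x_n\in\R/\Z$ with density
\begin{equation}\label{eq:density}
 \frac1{Z_{n,\beta}}\,\Delta^\beta,\qquad
 \Delta=\prod_{1\le j<k\le n}|e(x_j)-e(x_k)|.
\end{equation}
The values $\beta=1,2,4$ give the circular orthogonal, unitary and symplectic
ensembles. At $\beta=0$ the points are independent, and as $\beta\to\infty$
they approach the vertices of a regular polygon. For fixed $\beta$, the limit
$n\to\infty$ on the scale of the mean spacing is the $\Sine_\beta$ process of
Killip and Stoiciu~\cite{KS09} and Valk\'o and Vir\'ag~\cite{VV09}.

It is customary to say that the spectrum becomes more rigid as $\beta$ grows.
Rigidity is usually measured by the variance of the number of eigenvalues in an
interval, by the probability that an interval is empty, or by the spread of the
spacing distribution (see~\cite{For10}). One therefore expects all of these to
decrease with $\beta$. This does not follow in any evident way
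from~\eqref{eq:density}. The derivative in $\beta$ of an expected value is a
covariance with $\log\Delta$, so a correlation inequality is needed. Moreover,
some natural measures of fluctuation do not decrease, as we show in
Section~\ref{sec:exact}.

In this paper we prove the expected monotonicity for all $n$, all $\beta\ge0$
and intervals of every length. We obtain it for a class of functionals of the
whole configuration, which includes counts, spacings, convex pair energies and
the extremes of the counting function. We then pass to the limit
$n\to\infty$.

\section{The dependence on $\beta$}

Let $N$ be the number of eigenvalues in an interval, and let $L=\E N$. Most of
what is known about the dependence of $N$ on $\beta$ concerns large $L$.
Killip~\cite{Kil08} proved a central limit theorem in which the variance is
\begin{equation}\label{eq:logvar}
 \frac{2}{\pi^2\beta}\log L,
\end{equation}
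and Najnudel and Vir\'ag~\cite{NV21} showed that
$\Var N\le C_\beta\log(2+L)$ uniformly in $n$. For the $\Sine_\beta$ process,
Valk\'o and Vir\'ag~\cite{VV10} determined the asymptotics of the gap
probability, whose leading term is
\begin{equation}\label{eq:largegap}
 \log\Prob(N=0)\sim-\frac{\beta\pi^2}{16}L^2,\qquad L\to\infty.
\end{equation}
Both \eqref{eq:logvar} and \eqref{eq:largegap} decrease with $\beta$, but
neither gives an inequality at a prescribed length. Allez and
Dumaz~\cite{AD14} proved that $\Sine_\beta$ tends to the Poisson process as
$\beta\to0$. At the edge of the spectrum, rescaled Tracy--Widom laws with
different $\beta$ were compared by Pedreira~\cite{Ped22}.

In the bulk the mean of $N$ does not depend on $\beta$, so the appropriate
comparison is the \emph{convex order}. A random variable $X$ is smaller than
$Y$ in this order if $\E\varphi(X)\le\E\varphi(Y)$ for every convex $\varphi$.
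A few such comparisons follow from the special structure of the classical
ensembles. At $\beta=2$ the variable $N$ is a sum of independent Bernoulli
variables~\cite{HKPV06}, and a theorem of Hoeffding~\cite{Hoe56} compares it
with $\beta=0$. Alternate points of two superimposed orthogonal ensembles form
a unitary ensemble~\cite{Dys62,Gun62}, and together with Jensen's inequality
this compares $\beta=2$ with $\beta=1$. For general pairs of values of $\beta$
we know of no earlier proof, even for the variance or the gap probability.

Our proof uses the description of the C$\beta$E by independent Verblunsky
coefficients, due to Killip and Nenciu~\cite{KN04}, and the resulting recursion
for the Pr\"ufer phase~\cite{KS09}. We compare two Markov evolutions by
carrying convexity backwards in time. That method is familiar for
one-dimensional diffusions, from the work of El Karoui, Jeanblanc-Picqu\'e and
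Shreve~\cite{EJS98} and of Hobson~\cite{Hob98}. Convexity is seldom preserved
in higher dimensions. We show that the phase recursion preserves a stronger
property, known in optimization as $L^\natural$-convexity~\cite{Mur03} and
closely related to Hajek's multimodularity~\cite{Haj85}.

\section{Counting functions and statement of results}

Fix $n\ge2$, and write $\E_\beta$ for expectation with respect
to~\eqref{eq:density}. We lift the points to $\R$ and label them so that
\begin{equation}
 \cdots<x_0<x_1<x_2<\cdots,\qquad x_{j+n}=x_j+1.
\end{equation}
Let $N(a,b]$ be the number of $x_j$ in $(a,b]$, and put $N_\ell=N(0,\ell]$.
The \emph{centered counting function} is
\begin{equation}\label{eq:S}
 S(\theta)=\sum_{j=1}^n\Bigl(\frac12-\{\theta-x_j\}\Bigr),
\end{equation}
where $\{\cdot\}$ denotes the fractional part. It is characterized by
\begin{equation}\label{eq:Schar}
 S(b)-S(a)=N(a,b]-n(b-a)\quad(a<b),\qquad \int_0^1S(\theta)\,d\theta=0.
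\end{equation}
Away from the eigenvalues, $\pi S(\theta)=\sum_{j=1}^n\arg(1-e(x_j-\theta))$ is
the argument of the characteristic polynomial. The \emph{$k$th spacing} is
$G_k=x_{J+k}-x_J$, where $J$ is uniform on $\{1,\dots,n\}$ and independent of
the points.

For vectors $y,y'$ let $y\vee y'$ and $y\wedge y'$ be the coordinatewise
maximum and minimum, and let $\one=(1,\dots,1)$. A function $Q$ is
\emph{submodular} if
\begin{equation}
 Q(y\vee y')+Q(y\wedge y')\le Q(y)+Q(y')
\end{equation}
for all $y,y'$. We call a continuous function $F\colon\R^d\to\R$
\emph{admissible} if
\begin{equation}\label{eq:tilde}
 \widetilde F(y_0,y_1,\dots,y_d):=F(y_1-y_0,\dots,y_d-y_0)
\end{equation}
is submodular on $\R^{d+1}$. These are the continuous $L^\natural$-convex
functions. For $F$ of class $C^2$ the condition reads
\begin{equation}
 \partial_i\partial_jF\le0\quad(i\ne j),\qquad
 \sum_{j=1}^d\partial_i\partial_jF\ge0\quad(1\le i\le d).
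\end{equation}
If $F$ is admissible, so is $y\mapsto F(y+a)$ for every $a\in\R^d$. A
continuous submodular function which is unchanged by adding multiples of $\one$
is admissible.

Our main result is the following analogue of Slepian's comparison
inequality~\cite{Sle62} for Gaussian processes.

\begin{theorem}\label{thm:main}
Let $F\colon\R^d\to\R$ be admissible and let $\theta_1,\dots,\theta_d\in\R$.
Then
\begin{equation}
 \beta\longmapsto\E_\beta F\bigl(S(\theta_1),\dots,S(\theta_d)\bigr)
\end{equation}
is either constant or strictly decreasing on $[0,\infty)$.
\end{theorem}

The same holds for the configuration seen from a typical eigenvalue.

\begin{theorem}\label{thm:spacings}
Let $F\colon\R^d\to\R$ be admissible. Then
$\beta\mapsto\E_\beta F(G_1,\dots,G_d)$ is either constant or strictly
decreasing on $[0,\infty)$.
\end{theorem}

Differentiation in $\beta$ turns these theorems into correlation inequalities.
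If $X$ is any of the random variables occurring in them and $H=-\log\Delta$ is
the Coulomb energy, then $\Cov_\beta(X,H)\ge0$. For the usual statistics we
obtain the following.

\begin{corollary}\label{cor:stats}
Let $0<\ell<1$ and $1\le k\le n-1$.
\begin{enumerate}
\item[(a)] If $\varphi$ is convex and not affine on $\{0,1,\dots,n\}$, then
$\E_\beta\varphi(N_\ell)$ is strictly decreasing in $\beta$. In particular
$\Var_\beta N_\ell$ and $\Prob_\beta(N_\ell=0)$ are strictly decreasing.
\item[(b)] If $\varphi$ is convex and not affine on $(0,1)$, then
$\E_\beta\varphi(G_k)$ is nonincreasing in $\beta$, and it is strictly
decreasing where it is finite.
\item[(c)] If $\varphi$ is convex and nondecreasing on $\R$, and
$\gamma\in\R$, then
\[
 \E_\beta\varphi(\sup S),\qquad \E_\beta\varphi(\sup S-\inf S),\qquad
 \E_\beta\log\int_0^1\exp(\gamma S(\theta))\,d\theta
\]
are nonincreasing in $\beta$.
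\end{enumerate}
\end{corollary}

By \eqref{eq:Schar}, the quantity $\sup S-\inf S$ is the discrepancy of the
eigenvalues. Summing (b) over $k$ shows that the expected pair energy
$\sum_{i\ne j}\varphi(\{x_i-x_j\})$, with $1\le i,j\le n$, is nonincreasing for
every convex $\varphi$. This includes the Riesz energies, for which
$\varphi(t)=(2\sin\pi t)^{-s}$ with $s>0$.

Finally, normalize $\Sine_\beta$ to have intensity one, and let $\Sine_0$ be
the Poisson process. For these processes $N_L$ denotes the number of points in
$(0,L]$, and $G_k$ denotes the $k$th point to the right of the origin under the
Palm measure.

\begin{theorem}\label{thm:sine}
Let $F\colon\R^d\to\R$ be admissible, with $|F(y)|\le C\exp(C|y|)$ for some
$C$, and let $L_1,\dots,L_d>0$. Then, for the $\Sine_\beta$ process,
\begin{equation}
 \E\,F(N_{L_1},\dots,N_{L_d})
\end{equation}
is nonincreasing in $\beta\in[0,\infty)$. For every $L>0$ and $k\ge1$, the laws
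of $N_L$ and of $G_k$ are nonincreasing in $\beta$ in the convex order.
\end{theorem}

Thus the number variance, the gap probability and the spacing variances of
$\Sine_\beta$ are nonincreasing in $\beta$. We do not prove that the
inequalities remain strict in the limit.

\section{Comparison with exact values}\label{sec:exact}

We check the results in some cases where the statistics are known. Nothing in
this section is used in the proofs, except for Lemma~\ref{lem:freeze}.

When $n=2$ the spacing $G_1$ has density proportional to $\sin^\beta\pi t$, and
\begin{equation}
 \Var_\beta G_1=\frac1{2\pi^2}\sum_{m=1}^\infty\frac1{(m+\beta/2)^2}.
\end{equation}
For general $n$, Selberg's integral gives (see~\cite{KS00})
\begin{equation}
 \E_\beta S(\theta)^2
 =\frac1{2\pi^2}\sum_{k=0}^{n-1}\sum_{m=1}^\infty\frac1{(m+k\beta/2)^2}.
\end{equation}
Both expressions decrease with $\beta$. For $\Sine_\beta$ with $\beta=0,1,2,4$,
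the variance of the nearest-neighbor spacing is $1$, $0.2855$, $0.1800$,
$0.1041$ to four decimal places~\cite{Bor10}.

At the other end of the range we have the following standard fact.

\begin{lemma}\label{lem:freeze}
As $\beta\to\infty$, the C$\beta$E converges in law to a uniformly rotated
regular $n$-gon.
\end{lemma}

\begin{proof}
The quantity $\Delta$ is the modulus of a Vandermonde determinant. By
Hadamard's inequality $\Delta\le n^{n/2}$, with equality exactly when the
vectors $(e(mx_j))_{0\le m<n}$ are orthogonal, that is, for regular $n$-gons.
Every limit point of the measures~\eqref{eq:density} is supported on these
maximizers and is invariant under rotation.
\end{proof}

Admissible functions are convex (Proposition~\ref{prop:convex}), but convexity
alone does not suffice in Theorem~\ref{thm:main}. Consider
\begin{equation}
 \Bigl|\sum_{j=1}^ne(nx_j)\Bigr|^2
 =4\pi^2n^2\Bigl|\int_0^1e(n\theta)S(\theta)\,d\theta\Bigr|^2.
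\end{equation}
By Riemann sums, this is a bounded limit of convex functions of finitely many
values of $S$. Its mean is $n$ at $\beta=0$, and by Lemma~\ref{lem:freeze} the
mean tends to $n^2$ as $\beta\to\infty$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\alpha_0,\dots,\alpha_{n-2}$ lie in the open unit disk and let
$|\alpha_{n-1}|=1$. The Szeg\H{o} recursion with these Verblunsky coefficients
starts from $\Phi_0=\Phi_0^*=1$ and reads
\begin{equation}\label{eq:szego}
 \Phi_{k+1}=z\Phi_k-\overline{\alpha_k}\,\Phi_k^*,\qquad
 \Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k .
\end{equation}
We write $\alpha_k=r_ke(U_k)$ with $r_k\ge0$, so that $r_{n-1}=1$. The only
outside result needed in this section is the following.

\begin{theorem}[Killip and Nenciu~\cite{KN04}]\label{thm:KN}
Let $\beta>0$. Suppose that $r_0,\dots,r_{n-2},U_0,\dots,U_{n-1}$ are
independent, that each $U_k$ is uniform on $[0,1)$, and that
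\begin{equation}\label{eq:radii}
 \Prob(r_k^2>t)=(1-t)^{\beta(n-k-1)/2},\qquad 0\le t\le1,\quad 0\le k\le n-2.
\end{equation}
Then the zeros of $\Phi_n$ are distributed as the points $e(x_j)$ of the
C$\beta$E.
\end{theorem}

We shall fix the moduli $r_k$, average over the phases $U_k$, and show that the
result increases with each modulus.

\subsection{Recursion for the counting function}

For $0\le r<1$ put
\begin{equation}\label{eq:sigma}
 P_r(y)=\frac{1-r^2}{|1-re(y)|^2},\qquad
 \sigma_r(y)=\sum_{m=1}^\infty\frac{r^m\sin2\pi my}{\pi m},
\end{equation}
and put $\sigma_1(y)=\frac12-\{y\}$. Each $\sigma_r$ has period one and mean
zero. Let
\begin{equation}
 g_r(y)=y+\sigma_r(y),\qquad 0\le r\le1.
\end{equation}
For $r<1$ we have $g_r'=P_r>0$ and
\begin{equation}\label{eq:mobius}
 e(g_r(y))=\frac{e(y)-r}{1-re(y)},
\end{equation}
because both sides equal $1$ at $y=0$ and have logarithmic derivative
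$2\pi iP_r(y)$. Also $g_1(y)=\lfloor y\rfloor+\frac12$. Thus every $g_r$ is
nondecreasing. Define
\begin{equation}\label{eq:psi}
 \psi_0(\theta)=\theta,\qquad
 \psi_{k+1}(\theta)=\theta+g_{r_k}\bigl(\psi_k(\theta)+U_k\bigr)-U_k
 \quad(0\le k\le n-1).
\end{equation}
For $k\le n-1$ these are the Pr\"ufer phases.

\begin{lemma}\label{lem:phase}
The polynomial $\Phi_n$ has $n$ simple zeros on the unit circle, and their
centered counting function is
\begin{equation}\label{eq:Spsi}
 S(\theta)=\psi_n(\theta)-(n+1)\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $B_k=z\Phi_k/\Phi_k^*$. Then $B_0=z$, and for $k\le n-2$ the
recursion~\eqref{eq:szego} gives
\[
 \Phi_{k+1}^*=\Phi_k^*(1-\alpha_kB_k),\qquad
 B_{k+1}=z\,\frac{B_k-\overline{\alpha_k}}{1-\alpha_kB_k}.
\]
By induction, for $k\le n-1$ the polynomial $\Phi_k^*$ has no zero in the closed
disk, and $B_k$ is a finite Blaschke product with $B_k(0)=0$. Comparing with
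\eqref{eq:mobius} and \eqref{eq:psi} shows that
$B_k(e(\theta))=e(\psi_k(\theta))$.

We have $\Phi_n=\Phi_{n-1}^*(B_{n-1}-\overline{\alpha_{n-1}})$. Hence
$e(\theta)$ is a zero of $\Phi_n$ if and only if
$\psi_{n-1}(\theta)+U_{n-1}\in\Z$. The function $\psi_{n-1}$ is continuous and
strictly increasing, and $\psi_{n-1}(\theta+1)=\psi_{n-1}(\theta)+n$. So there
are $n$ such points on the circle. The right side of \eqref{eq:Spsi} equals
\[
 \lfloor\psi_{n-1}(\theta)+U_{n-1}\rfloor+\tfrac12-U_{n-1}-n\theta,
\]
and therefore it has the increments required by~\eqref{eq:Schar}.

By \eqref{eq:psi} it also equals
$\sum_{k=0}^{n-1}\sigma_{r_k}(\psi_k(\theta)+U_k)$. For $m\ge1$ and $k\le n-1$,
\[
 \int_0^1e(m\psi_k(\theta))\,d\theta=B_k(0)^m=0.
\]
Thus $\psi_k$ carries Lebesgue measure on $[0,1)$ to Lebesgue measure on
$\R/\Z$, and every term of the sum has integral zero. This is the second
condition in~\eqref{eq:Schar}.
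\end{proof}

\subsection{One step of the recursion}

For a continuous function $F$ on $\R^d$ and $0\le r\le1$, define
\begin{equation}\label{eq:T}
 (T_rF)(y)=\int_0^1F\bigl(g_r(y_1+u)-u,\dots,g_r(y_d+u)-u\bigr)\,du.
\end{equation}
Since $g_r(y_i+u)-u=y_i+\sigma_r(y_i+u)$, the integrand has period one in $u$.

\begin{lemma}\label{lem:preserve}
If $F$ is admissible and $0\le r\le1$, then $T_rF$ is admissible.
\end{lemma}

\begin{proof}
At any given $y$, the integrand in \eqref{eq:T} is continuous in $y$ for all but
finitely many $u\in[0,1]$. It is locally bounded in $y$, uniformly in $u$. So
$T_rF$ is continuous by dominated convergence.

Evaluate \eqref{eq:T} at $(y_1-y_0,\dots,y_d-y_0)$ and substitute $u=v+y_0$. By
periodicity,
\[
 \widetilde{T_rF}(y_0,\dots,y_d)
 =\int_0^1\widetilde F\bigl(y_0+v,\,g_r(y_1+v),\dots,g_r(y_d+v)\bigr)\,dv.
\]
For fixed $v$, the $i$th argument of $\widetilde F$ is a nondecreasing function
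of $y_i$ alone. A map of this kind commutes with $\vee$ and $\wedge$. Hence the
integrand is submodular in $(y_0,\dots,y_d)$, and so is the integral.
\end{proof}

\begin{lemma}\label{lem:jensen}
If $F$ is admissible and $0\le r<s<1$, then $T_rF\le T_sF$.
\end{lemma}

\begin{proof}
The Poisson kernel $P_{r/s}$ is a probability density on $[0,1]$, with Fourier
coefficients $(r/s)^{|m|}$. By \eqref{eq:sigma},
\[
 \sigma_r(t)=\int_0^1\sigma_s(t+v)P_{r/s}(v)\,dv .
\]
The function $F$ is convex by Proposition~\ref{prop:convex}. Jensen's
inequality therefore gives, for every $u$,
\[
 F\bigl((y_i+\sigma_r(y_i+u))_{i=1}^d\bigr)
 \le\int_0^1F\bigl((y_i+\sigma_s(y_i+u+v))_{i=1}^d\bigr)P_{r/s}(v)\,dv .
\]
Integrate over $u\in[0,1]$. The left side becomes $(T_rF)(y)$, and by
periodicity the right side becomes $(T_sF)(y)$.
\end{proof}

\subsection{Comparison of expected values}

\begin{proposition}\label{prop:moduli}
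Let $F$ be admissible and let $\theta_1,\dots,\theta_d\in\R$. Fix
$r_0,\dots,r_{n-2}\in[0,1)$, let $U_0,\dots,U_{n-1}$ be independent and uniform
on $[0,1)$, and let $S$ be the centered counting function of the zeros of
$\Phi_n$. Then $\E\,F(S(\theta_1),\dots,S(\theta_d))$ is nondecreasing in each
of $r_0,\dots,r_{n-2}$.
\end{proposition}

\begin{proof}
Put $\Theta=(\theta_1,\dots,\theta_d)$ and
$Y_k=(\psi_k(\theta_1),\dots,\psi_k(\theta_d))$, and let $(AV)(y)=V(y+\Theta)$.
The vector $Y_k$ depends only on $U_0,\dots,U_{k-1}$. By \eqref{eq:psi}, for
every continuous $V$,
\[
 \E\bigl[V(Y_{k+1})\mid U_0,\dots,U_{k-1}\bigr]=(T_{r_k}AV)(Y_k).
\]
Define functions $V_n,\dots,V_0$ by
\begin{equation}
 V_n(y)=F(y-(n+1)\Theta),\qquad V_k=T_{r_k}AV_{k+1}.
\end{equation}
By Lemma~\ref{lem:phase} the expectation in question is
$\E V_n(Y_n)=V_0(\Theta)$. By Lemma~\ref{lem:preserve}, all the functions $V_k$
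and $AV_k$ are admissible.

Now let $r_k\le s_k<1$ for $k\le n-2$, let $s_{n-1}=1$, and define $W_k$ in the
same way from the $s_k$. Then $V_n=W_n$. If $V_{k+1}\le W_{k+1}$, then
\[
 V_k=T_{r_k}AV_{k+1}\le T_{s_k}AV_{k+1}\le T_{s_k}AW_{k+1}=W_k .
\]
The first inequality is Lemma~\ref{lem:jensen}, or is an equality when
$r_k=s_k$. The second holds because $T_{s_k}A$ preserves pointwise
inequalities. By induction, $V_0(\Theta)\le W_0(\Theta)$.
\end{proof}

To prove Theorem~\ref{thm:main}, let $\xi_0,\dots,\xi_{n-2}$ be independent
uniform variables on $(0,1)$, independent of the $U_k$, and set
\begin{equation}
 r_k(\beta)^2=1-\xi_k^{\,2/(\beta(n-k-1))}.
\end{equation}
These moduli have the distribution~\eqref{eq:radii}, and each of them decreases
with $\beta$. Apply Proposition~\ref{prop:moduli} conditionally on the $\xi_k$,
and then take expectations. By Theorem~\ref{thm:KN}, the function in
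Theorem~\ref{thm:main} is nonincreasing on $(0,\infty)$. Since $|S|\le n/2$,
the next lemma completes the proof.

\begin{lemma}\label{lem:strict}
Let $X$ be a bounded measurable function of the configuration. If $\E_\beta X$
is nonincreasing on $(0,\infty)$, then it is either constant or strictly
decreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
The function $\Delta$ is bounded and positive almost everywhere. Hence
$\int X\Delta^\beta$ and $\int\Delta^\beta$ are analytic for
$\operatorname{Re}\beta>0$ and continuous at $\beta=0$. Their quotient
$\E_\beta X$ is continuous on $[0,\infty)$ and real analytic on $(0,\infty)$.
If it takes the same value twice, it is constant on an interval, and so it is
constant everywhere.
\end{proof}

\section{Spacings, counts and extremes}

We shall use the elementary fact that
\begin{equation}\label{eq:diff}
 (a,b)\longmapsto\varphi(a-b)\quad\text{is submodular on $\R^2$ when $\varphi$
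 is convex.}
\end{equation}
It suffices to check this at $(a,b)$ and $(a',b')$ with $a>a'$ and $b<b'$. In
that case $a-b'$ and $a'-b$ lie between $a'-b'$ and $a-b$, and the two pairs
have the same sum.

\subsection{Proof of Theorem~\ref{thm:spacings}}

We round the eigenvalues to a grid, and express the resulting functional
through the counting function. Fix an integer $M\ge1$. Let $\mathcal D$ be the
set of nondecreasing functions $h\colon\Z\to\Z$ with $h(i+M)=h(i)+n$. We
identify $h$ with $(h(1),\dots,h(M))\in\Z^M$. The set $\mathcal D$ is closed
under $\vee$, $\wedge$ and the addition of integer constants, and it is finite
modulo constants.

For $h\in\mathcal D$ and $j\in\Z$ put
\[
 t_j(h)=\frac1M\min\{i\in\Z:h(i)\ge j\}.
\]
Then $t_{j+n}(h)=t_j(h)+1$ and $t_j(h+\one)=t_{j-1}(h)$. Since the elements of
$\mathcal D$ are nondecreasing,
\[
 t_j(h\vee h')=t_j(h)\wedge t_j(h'),\qquad
 t_j(h\wedge h')=t_j(h)\vee t_j(h').
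\]
It follows that
\begin{equation}
 Q(h)=\frac1n\sum_{j=1}^n\widetilde F\bigl(t_j(h),t_{j+1}(h),\dots,t_{j+d}(h)\bigr)
\end{equation}
is submodular on $\mathcal D$. The summand has period $n$ in $j$, so
$Q(h+\one)=Q(h)$.

We extend $Q$ to $\R^M$ by two standard constructions, due to
Topkis~\cite{Top78} and Lov\'asz~\cite{Lov83}. Let $K=\max Q-\min Q$, and
define
\begin{align}
 Q_1(y)&=\min_{h\in\mathcal D}\Bigl(Q(h)+K\sum_{i=1}^M|y_i-h(i)|\Bigr),
   &&y\in\Z^M,\\
 Q_2(y)&=\int_0^1Q_1\bigl(\lfloor y_1+u\rfloor,\dots,\lfloor y_M+u\rfloor\bigr)\,du,
   &&y\in\R^M.
\end{align}
By the choice of $K$ we have $Q_1=Q$ on $\mathcal D$, and clearly
$Q_1(y+\one)=Q_1(y)$. If $h,h'$ attain the minimum for $y,y'$, we may use
$h\vee h'$ and $h\wedge h'$ as competitors for $y\vee y'$ and $y\wedge y'$.
Together with \eqref{eq:diff} for $\varphi(t)=|t|$, this shows that $Q_1$ is
submodular.

As in Lemma~\ref{lem:preserve}, the function $Q_2$ is continuous and
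submodular. It agrees with $Q_1$ on $\Z^M$. Its integrand has period one in $u$,
so $Q_2(y+c\one)=Q_2(y)$ for all real $c$. Hence $Q_2$ is admissible.

Given the eigenvalues, let $h(i)=\max\{j:x_j\le i/M\}$. Then $h\in\mathcal D$
and $t_j(h)=\lceil Mx_j\rceil/M$. By \eqref{eq:Schar}, the difference
$h(i)-S(i/M)-ni/M$ does not depend on $i$. Thus
\[
 Q(h)=Q_2\bigl((S(i/M)+ni/M)_{i=1}^M\bigr),
\]
and $\E_\beta Q(h)$ is nonincreasing by Theorem~\ref{thm:main}. As $M\to\infty$,
$Q(h)$ converges uniformly to
\[
 \frac1n\sum_{j=1}^nF(x_{j+1}-x_j,\dots,x_{j+d}-x_j),
\]
whose expectation is $\E_\beta F(G_1,\dots,G_d)$. This expectation is therefore
nonincreasing, and Lemma~\ref{lem:strict} finishes the proof.

\subsection{Proof of Corollary~\ref{cor:stats}}

Write $t_+=\max(t,0)$.

(a) A convex function on $\{0,\dots,n\}$ is an affine function plus
$\sum_{k=1}^{n-1}c_k(t-k)_+$ with $c_k\ge0$. Since $\E_\beta N_\ell=n\ell$, it
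suffices to treat
\[
 (N_\ell-k)_+=(S(\ell)-S(0)+n\ell-k)_+,\qquad 1\le k\le n-1.
\]
By \eqref{eq:diff}, Theorem~\ref{thm:main} applies, and we need only show that
the mean is not constant. For a rotated regular polygon, $N_\ell$ takes only the
values $\lfloor n\ell\rfloor$ and $\lceil n\ell\rceil$, and almost surely no
vertex is at $0$ or $\ell$. By Lemma~\ref{lem:freeze}, $\E_\beta(N_\ell-k)_+$
tends to $(n\ell-k)_+$ as $\beta\to\infty$. At $\beta=0$ the mean is strictly
larger, because the binomial variable $N_\ell$ takes values on both sides of
$k$. The two special cases are $\varphi(t)=(t-n\ell)^2$ and
$\varphi(t)=(1-t)_+$.

(b) The number of $j\in\Z$ with $\theta<x_j$ and $x_{j+k}\le\theta+\ell$ is
$(N(\theta,\theta+\ell]-k)_+$. Integrating over $\theta\in[0,1]$ and using
rotation invariance, we get
\begin{equation}\label{eq:gapcount}
 n\,\E_\beta(\ell-G_k)_+=\E_\beta(N_\ell-k)_+ .
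\end{equation}
Also $\E_\beta G_k=k/n$. By (a), both $\E_\beta(\ell-G_k)_+$ and
$\E_\beta(G_k-\ell)_+$ are strictly decreasing, for every $\ell\in(0,1)$. Up to
an affine function, $\varphi(t)$ equals
\begin{equation}\label{eq:convexrep}
 \int_{(0,k/n]}(\ell-t)_+\,d\nu(\ell)+\int_{(k/n,1)}(t-\ell)_+\,d\nu(\ell),
\end{equation}
where $\nu=\varphi''$ is a nonzero positive measure. Tonelli's theorem gives
the assertion.

(c) Let $I,I'$ be nonempty subsets of $\{0,\dots,d\}$. Put
$a(y)=\max_{i\in I}y_i$, $b(y)=\min_{i\in I'}y_i$ and $R=a-b$. Then
\begin{align*}
 R(y\vee y')&\le\bigl(a(y)\vee a(y')\bigr)-\bigl(b(y)\vee b(y')\bigr),\\
 R(y\wedge y')&\le\bigl(a(y)\wedge a(y')\bigr)-\bigl(b(y)\wedge b(y')\bigr).
\end{align*}
Since $\varphi$ is nondecreasing, \eqref{eq:diff} shows that $\varphi(R)$ is
submodular. Take $I=\{1,\dots,d\}$, and either $I'=\{0\}$ or $I'=I$. We find
that $\varphi(\max y_i)$ and $\varphi(\max y_i-\min y_i)$ are admissible on
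$\R^d$.

The function $F(y)=\log\bigl(d^{-1}\sum_i\exp(\gamma y_i)\bigr)$ is admissible
too, because its mixed second derivatives are nonpositive and
$\widetilde F=F-\gamma y_0$. Now apply Theorem~\ref{thm:main} with
$\theta_i=i/d$, and let $d\to\infty$. Since $S$ is bounded, right-continuous
and piecewise linear, the assertions follow by bounded convergence.

\begin{remark}
Part (a) transfers exponential moment bounds from the solvable values of
$\beta$ to all larger values. Comparison with $\beta=0$ gives, for all
$\beta\ge0$ and $\lambda\in\R$,
\begin{equation}\label{eq:poisson}
 \E_\beta\exp(\lambda N_\ell)\le\bigl(1+\ell(\exp\lambda-1)\bigr)^n
 \le\exp\bigl(n\ell(\exp\lambda-1)\bigr).
\end{equation}
For $\beta\ge2$ we may compare with the sum of independent Bernoulli variables
which occurs at $\beta=2$~\cite{HKPV06}. The proof of Bernstein's inequality
uses only exponential moments, so
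\[
 \Prob_\beta(|N_\ell-n\ell|\ge t)
 \le2\exp\Bigl(-\frac{t^2}{2\Var_2N_\ell+2t/3}\Bigr)
\]
for all $n$, all $t>0$ and all $\beta\ge2$.
\end{remark}

\section{The $\Sine_\beta$ process}

We prove Theorem~\ref{thm:sine}. For $\beta>0$, Killip and
Stoiciu~\cite{KS09} showed that the point process $\{nx_j:j\in\Z\}$ converges
in law, in the vague topology, as $n\to\infty$. The limit is the simple,
stationary process $\Sine_\beta$ in our normalization~\cite{Nak14,VV17}. For
$\beta=0$ the limit is the Poisson process.

The limit has almost surely no point at any prescribed position. Hence the
vector $(N_{L_1/n},\dots,N_{L_d/n})$ of the C$\beta$E converges in law to the
vector $(N_{L_1},\dots,N_{L_d})$ of $\Sine_\beta$. By \eqref{eq:Schar},
\begin{multline}\label{eq:finite}
 F(N_{L_1/n},\dots,N_{L_d/n})\\
 =\widetilde F\bigl(S(0),S(L_1/n)+L_1,\dots,S(L_d/n)+L_d\bigr).
\end{multline}
The function $\widetilde F$ is continuous, submodular and unchanged by adding
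multiples of $\one$, so it is admissible on $\R^{d+1}$. By
Theorem~\ref{thm:main} the mean of \eqref{eq:finite} is nonincreasing in
$\beta$. By \eqref{eq:poisson} and the growth condition on $F$, the variables
\eqref{eq:finite} are bounded in $L^2$ as $n\to\infty$. Their means therefore
converge, and this proves the first assertion.

In particular $\E(N_L-k)_+$ is nonincreasing in $\beta$ for every $k\ge1$,
while $\E N_L=L$. A convex function on the nonnegative integers is an affine
function plus $\sum_{k\ge1}c_k(t-k)_+$ with $c_k\ge0$. This gives the convex
order for $N_L$.

Let $\E^0$ denote Palm expectation. The variable $(N_L-k)_+$ counts the points
of $(0,L]$ whose $k$th successor also lies in $(0,L]$. Campbell's formula gives
the analogue of~\eqref{eq:gapcount},
\begin{equation}
 \E^0(L-G_k)_+=\E(N_L-k)_+ .
\end{equation}
Subtracting both sides from $L$ gives $\E^0\min(G_k,L)=\E\min(N_L,k)$.
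Comparison with $\beta=0$ shows that $\Var N_L\le L$, so $N_L\to\infty$ in
probability as $L\to\infty$. Hence $\E^0G_k=k$ for every $\beta$. It follows
that $\E^0(L-G_k)_+$ and $\E^0(G_k-L)_+$ are both nonincreasing in $\beta$. The
representation \eqref{eq:convexrep}, now on $(0,\infty)$ and split at $k$,
gives the convex order for $G_k$.

\section{Appendix: Convexity of admissible functions}

The following fact is well known in discrete convex analysis~\cite{Mur03}. We
include a proof which needs no smoothness.

\begin{proposition}\label{prop:convex}
Every admissible function is convex.
\end{proposition}

\begin{proof}
Since $F$ is the restriction of $Q=\widetilde F$ to the hyperplane $y_0=0$, it
suffices to show that $Q$ is convex. For a vector $\delta$ write
$\omega(\delta)=\max_i\delta_i-\min_i\delta_i$. Given $y,z\in\R^{d+1}$, let
$\delta=z-y$ and $c=\frac12(\max_i\delta_i+\min_i\delta_i)$, and put
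\[
 y'=\bigl(y+\tfrac c2\one\bigr)\wedge\bigl(z-\tfrac c2\one\bigr),\qquad
 z'=\bigl(y+\tfrac c2\one\bigr)\vee\bigl(z-\tfrac c2\one\bigr).
\]
Then $y'+z'=y+z$. Since $Q$ is submodular and unchanged by adding multiples of
$\one$,
\[
 Q(y')+Q(z')\le Q(y)+Q(z).
\]
The coordinates of $z'-y'$ are the numbers $|\delta_i-c|$, which lie in
$[0,\frac12\omega(\delta)]$. So both $\|z'-y'\|_\infty$ and $\omega(z'-y')$ are
at most $\frac12\omega(\delta)$.

Repeat the construction with $y',z'$, and continue in this way. Both vectors
converge to $\frac12(y+z)$, and by continuity
\[
 2\,Q\Bigl(\frac{y+z}2\Bigr)\le Q(y)+Q(z).
\]
A continuous function with this property is convex.
\end{proof}

\end{document}
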